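# Demonstration experiments with many arms: a Berry–Esseen bound free of the number of arms, and sharp growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbens, Masoero, Rakhlin, Richardson and Vijaykumar test whether any of $k$ adaptively sampled arms has positive mean, using $T$ observations. For sub-Gaussian arms, their pooled statistic is normal up to an error $k\log^{3/2}(kT)/\sqrt T$. We construct a tuning-free pooled statistic whose error is $O(\log T/\sqrt T)$, with no dependence on $k$. The bound holds for every sampling policy, under third moments, for $k$ up to order $T/\log T$. The statistic is asymptotically equivalent to the known-variance oracle when $k\log T=o(T)$, and we prove that no statistic has this property in a larger range. We also extend their max tests to third moments and to $k\log^3(2k)=o(T)$, which is sharp for the linear boundary.

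## 1. Introduction

### 1.1 Setting

Arm $g\in\{1,\dots,k\}$ has law $F_g$, mean $\mu_g$ and variance $\sigma_g^2>0$. Put $z_g=\mu_g/\sigma_g$ and $s_g^2=\mu_g^2+\sigma_g^2$.

At time $t$ a policy chooses an $\mathcal F_{t-1}$-measurable arm $g_t$ and observes $X_t$, whose conditional law is $F_{g_t}$. Let $N_g(t)$ count the pulls of arm $g$ up to time $t$. The successive observations $X_{g,1},X_{g,2},\dots$ from arm $g$ may be regarded as an initial segment of an i.i.d. sequence [1, Appendix A.1]. The horizon is $T\ge2k$. The *round-robin* policy cycles through the arms.

The null hypothesis is $\mathcal H_0:\max_g\mu_g\le0$. The benchmark is the infeasible oracle statistic
$$H_T=\frac1{\sqrt T}\sum_{t\le T}\frac{X_t}{\sigma_{g_t}}.$$
Our only moment assumption is that, for some unknown $\kappa\geq 1$,
$$E|X_{g,1}|^3\le\kappa s_g^3\quad\text{for all }g.\tag{M}$$
In [1] each centered arm is assumed $\nu\sigma_g$-sub-Gaussian, which implies (M) with $\kappa\le C\nu^3$.

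Throughout, $Z$ is standard normal with density $\varphi$ and distribution function $\Phi$, and $\bar\Phi=1-\Phi$. Constants $c,C$ are absolute unless stated otherwise.

### 1.2 Best previous results

To my knowledge, the best results for this problem are those of [1].

**Pooled tests** [1, Theorems 1 and 2]. These replace $\sigma_g$ in $H_T$ by a regularized sample standard deviation $\hat\sigma_g$.

- The *padded* statistic adds $\sqrt{\log(kT)/N_g(T)}$ to $\hat\sigma_g$. When all means are zero, its Kolmogorov distance from $N(0,1)$ is at most $C_\nu T^{-1/2}\log^{3/2}(kT)\sum_g(\sigma_g\vee\sigma_g^{-1})$.
- The *thresholded* statistic drops arms with at most $C_\nu\log(kT)$ pulls. It achieves $C_\nu kT^{-1/2}\log^{3/2}(kT)$, but requires a known bound on $\nu$.

Both bounds are vacuous for $k\ge\sqrt T$. The paper asks whether a tuning-free statistic can attain the second bound, and whether pooled testing can be justified for larger $k$.

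**Max tests** [1, Theorem 3]. These monitor each arm's $t$-statistic against a Robbins–Siegmund boundary. They are proved valid for sub-Gaussian arms when $k\log^4(kT)=o(T)$.

**Related work.** Sandoval, Waudby-Smith and Jordan [2] give exact multi-armed tests when suitable e-values for the arms are available. Ramdas and Martinez-Taboada [3] obtain Gaussian-efficient intervals for a single mean under a known moment bound. Liu, Shao, Shi and Xu [4] prove sharp moderate deviations for the maximum of partial sums divided by a single terminal normalizer. None of these gives the results below.

### 1.3 The new pooled statistic

Set
$$\eta=\sqrt{\frac{k\log T}{T}},\qquad m=\Big\lceil\frac{\log T}{\eta}\Big\rceil,\qquad v=T-2km,\qquad \epsilon_n=\sqrt{\frac{2\log T}{n}}.$$
Let $\hat G_{g,n}(y)=n^{-1}\#\{i\le n:X_{g,i}^2>y\}$, and define
$$\hat s_g^2(n)=\int_0^\infty\big(\hat G_{g,n}(y)-3\epsilon_n\big)_+\,dy .$$
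This is the mean of the first $n$ squares after the largest fraction $3\epsilon_n$ of them has been set to zero.

Write $n_t=N_{g_t}(t-1)$. Let $w_t=1/\hat s_{g_t}(n_t)$ if $n_t\ge m$ and $\hat s_{g_t}(n_t)>0$, and let $w_t=0$ otherwise. For $v>0$, define
$$\tau=T\wedge\min\Big\{t:\sum_{i\le t}w_i^2X_i^2\ge v\Big\},\qquad \hat H=\frac1{\sqrt v}\sum_{t\le\tau}w_tX_t .$$
The statistic uses only $k$, $T$ and the data. It is not randomized, and rescaling any arm's observations by a positive constant leaves it unchanged. The time $\tau$ belongs to the analysis and places no constraint on the experiment.

**Theorem 1.** Assume (M) and $k\log T\le c\,\kappa^{-8}T$. The following hold for every policy.

1. If all $\mu_g=0$, then
$$\sup_u|P(\hat H\le u)-\Phi(u)|\le C\kappa\frac{\log T}{\sqrt T}.$$
2. Under $\mathcal H_0$, for all $u$,
$$P(\hat H>u)\le\bar\Phi(u)+C\kappa\frac{\log T}{\sqrt T}.$$

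This answers both questions above. The rate is the one that [1] obtains for the oracle $H_T$ itself.

The next theorem shows that no first-order local power is lost. Put $B^2=E\sum_{t\le T}z_{g_t}^2$ and $D_T=T^{-1/2}\sum_{t\le T}z_{g_t}$.

**Theorem 2.** Assume the hypotheses of Theorem 1, with arbitrary means.

(a) For every policy and every $x>0$,
$$P(|\hat H-H_T|>x)\le\frac{C(1+B)}{x}\Big((\kappa^2\eta)^{1/6}+\frac B{\sqrt T}\Big)+\frac4{T^2}.$$
In particular, $\hat H-H_T\to0$ in probability if $\kappa$ and $B$ are bounded and $k\log T=o(T)$.

(b) Let $\kappa$ be fixed, $k\log T=o(T)$, and the policy round-robin. If all $z_g\in[0,1]$ and $D_T\to\infty$, then $\hat H\to\infty$ in probability.

In (b), $D_T\to\infty$ is exactly the condition for $H_T\to\infty$.

If $k\log T=o(T)$ fails, then $T\le Ak\log k$ along a subsequence, for some constant $A$. In that regime both conclusions of Theorem 2 are impossible, even under the assumptions of [1].

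**Theorem 3.** For each $A\geq 1$ there is $\nu$ with the following property. Let $T\to\infty$ with $2k\le T\le Ak\log k$, and use the round-robin policy. Let $\mathcal N$ be the set of configurations of mean-zero, $\nu\sigma_g$-sub-Gaussian arms.

(a) Every sequence of statistics $\tilde H$, possibly randomized, satisfies
$$\liminf\,\sup_{\mathcal N}P(|\tilde H-H_T|>1/6)\ge1/100.$$

(b) Suppose a sequence of tests has asymptotic level $\alpha$ uniformly over $\mathcal N$. Then its power is at most $\alpha+o(1)$ along some sequence of $\nu\sigma_g$-sub-Gaussian configurations with all $z_g\in[0,1]$ and $D_T\to\infty$.

A change of statistic is needed to pass $k\asymp\sqrt T$.

**Proposition 4.** Let $T=k^2\to\infty$ and use the round-robin policy. Let all arms have one fixed bounded law with mean $0$, variance $1$ and third moment $m_3$. Then both pooled statistics of [1] converge in law to $N(-m_3/2,1)$. Their tests therefore exceed the nominal level when $m_3<0$.

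### 1.4 The max tests

For i.i.d. $Y_i$, put $S_q=\sum_{i\le q}Y_i$, $V_q^2=\sum_{i\le q}Y_i^2$ and $R_q=S_q/V_q$, with $0/0=0$. The $t$-statistic of [1] is $\hat Z_q=R_q/\sqrt{1-R_q^2/q}\in[-\infty,\infty]$. Let
$$h(x)=x^2+2\log\Phi(x),\qquad \Psi(r)=\bar\Phi(r)+\varphi(r)\big[r+\varphi(r)/\Phi(r)\big].$$

**Theorem 5.** Fix $\kappa$. Let the law of $Y_1$, which may depend on $n$, have nonpositive mean and satisfy (M). If $n\to\infty$ and $0<r=o(n^{1/6})$, then
$$P\big(\exists q\ge n:\hat Z_q>r\sqrt{q/n}\big)\le(2+o(1))\bar\Phi(r),$$
$$P\big(\exists q\ge n:\hat Z_q>h^{-1}(h(r)+\log(q/n))\big)\le(1+o(1))\Psi(r).$$

The corresponding results of [1] need sub-Gaussian tails, a finite horizon, and $r=o(n^{1/8})$ at best.

Fix $\alpha\in(0,1/2]$. The tests $A_{\rm lin}$ and $A_{\rm log}$ of [1] reject when some arm crosses the first or second boundary, respectively. They start at $q_0=\zeta T/k$, where $\zeta\ge1$, and choose $r$ by $2k\bar\Phi(r)=\alpha$ or $k\Psi(r)=\alpha$.

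**Corollary 6.** Assume (M) with $\kappa$ fixed, and $k\log^3(2k)=o(T)$. Then both tests have asymptotic level at most $\alpha$ under every policy, even if monitoring continues forever. For $A_{\rm lin}$, this can fail when $k\log^3(2k)/T$ tends to any given positive constant, even with bounded arms.

### 1.5 Credit and limitations

Predictable variance-stabilizing weights are standard in adaptive inference [5, 6]. The trimmed estimator is Anderson's lower confidence bound [7], applied to squares.

Lemma 7 adapts Bolthausen's recursive method [8]. Fan [9] obtained the same rate when stopping is based on conditional variances, which are unknown here. A Gaussian potential driven by observed squares also appears in [3].

The lower bound uses polynomial extrapolation, in the spirit of Wu and Yang [10]. Theorem 5 uses the method of mixtures [11, 12] and a cubic exponential inequality of the type in [13].

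The constants in the construction are not optimized, and I make no claim about power in small samples. For small $k$, the distance to the oracle in Theorem 2(a) decays more slowly than the corresponding bound in [1], although the null distribution is approximated more accurately. I do not prove that the factor $\log T$ in Theorem 1 is necessary.

## 2. Two lemmas

Write $E_{t-1}$ for conditional expectation given $\mathcal F_{t-1}$.

**Lemma 7.** Let $\xi_1,\dots,\xi_T$ be martingale differences with finite third moments and $E_{t-1}|\xi_t|^3\le\gamma E_{t-1}\xi_t^2$. Extend them after time $T$ by independent symmetric steps $\pm\gamma$. Put
$$M_t=\sum_{i\le t}\xi_i,\qquad Q_t=\sum_{i\le t}\xi_i^2,\qquad \tau(s)=\min\{t:Q_t\ge s\}.$$
Then for every $v>0$,
$$d(v):=\sup_x\big|P(M_{\tau(v)}\le x)-\Phi(x/\sqrt v)\big|\le C\frac{\gamma}{\sqrt v}\log\Big(2+\frac v{\gamma^2}\Big).$$

*Proof.* By scaling take $\gamma=1$. Each $\tau(s)$ is a bounded stopping time.

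**Step 1: a Taylor bound.** For $(x,r)\in\mathbb R^2$ let $u(x,r)=P(x+\sqrt{r_+}\,Z>0)$. This function is smooth off the half-line $\{x=0,\ r\le0\}$, and $u_{xx}=2u_r$ for $r>0$. We claim that for $r>0$ and all $x,y$,
$$|u(x+y,r-y^2)-u(x,r)-y\,u_x(x,r)|\le C|y|^3(x^2+r)^{-3/2}.\tag{1}$$

Since $u(\lambda x,\lambda^2r)=u(x,r)$ for $\lambda>0$, we may assume $x^2+r=1$. For $|y|\le1/4$, either $|x+y|\ge1/4$ or $r-y^2\ge1/2$. So $(x+y,r-y^2)$ stays in a fixed compact set on which $u$ is smooth. The second derivative of $y\mapsto u(x+y,r-y^2)$ at $0$ is $u_{xx}-2u_r=0$, and Taylor's theorem gives (1). For $|y|>1/4$, the left side of (1) is at most $1+C|y|\le C'|y|^3$.

**Step 2: telescoping.** Fix $a\ge4$, $v\ge a^2$ and $b\in\mathbb R$. Put $x_t=M_t-b$ and $r_t=v+a^2-Q_t$. Then $r_{t-1}>a^2$ for $t\le\tau(v)$, and $r_{\tau(v)}\le a^2$.

With $Z$ independent of the martingale, let $Y=M_{\tau(v)}+\sqrt{(r_{\tau(v)})_+}\,Z$. Then $Eu(x_{\tau(v)},r_{\tau(v)})=P(Y>b)$.

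The hypothesis gives $E_{t-1}[\xi_t^21_{|\xi_t|>2}]\le\frac12E_{t-1}\xi_t^2$. Hence $E_{t-1}|\xi_t|^3\le2E_{t-1}[\xi_t^21_{|\xi_t|\le2}]$. Sum (1) along the path. The linear terms have mean zero, so
$$\Big|P(Y>b)-\bar\Phi\Big(\frac b{\sqrt{v+a^2}}\Big)\Big|\le C\,E\sum_{t\le\tau(v)}\frac{\xi_t^21_{|\xi_t|\le2}}{(x_{t-1}^2+r_{t-1})^{3/2}}.\tag{2}$$

**Step 3: the sum as an integral.** Put $\rho(s)=v+a^2-s$. Suppose $t\le\tau(v)$, $|\xi_t|\le2$ and $s\in(Q_{t-1},Q_t]$. Then $s\le v+4$ and $\tau(s\wedge v)=t$. Moreover,
$$x_t^2+\rho(s)\le2x_{t-1}^2+8+r_{t-1}\le2(x_{t-1}^2+r_{t-1}).$$
The intervals $(Q_{t-1},Q_t]$ are disjoint and have length $\xi_t^2$. So the right side of (2) is at most
$$C\int_0^{v+4}E\Big[\big((M_{\tau(s\wedge v)}-b)^2+\rho(s)\big)^{-3/2}\Big]ds.$$

The range $s\le v/2$ contributes at most $C/\sqrt v$. For the rest, let $d^*=\sup_{v/2\le s\le v}d(s)$. The function $x\mapsto((x-b)^2+\rho)^{-3/2}$ has integral $2/\rho$ and total variation $2\rho^{-3/2}$. Comparison with $N(0,s\wedge v)$ therefore bounds the integrand, for $s>v/2$, by
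$$\frac{C}{\rho(s)\sqrt v}+\frac{2d^*}{\rho(s)^{3/2}}.$$
Integrate, using $\rho(s)\ge a^2-4$. Replacing $v+a^2$ by $v$ on the left of (2) costs at most $Ca/\sqrt v$. We obtain
$$d_Y:=\sup_b|P(Y\le b)-\Phi(b/\sqrt v)|\le C\frac{a+\log v}{\sqrt v}+\frac Ca d^*.\tag{3}$$

**Step 4: removing the smoothing.** Write $M=M_{\tau(v)}$, so that $|Y-M|\le a|Z|$. If $M>b$ and $Y\le b-2a$, then $|Z|>2$ and $b<M\le b+a|Z|$. Since $Z$ is independent of $M$ and $P(|Z|>2)<1/20$, this event has probability at most
$$E\big[(a|Z|/\sqrt v+2d(v))1_{|Z|>2}\big]\le a/\sqrt v+d(v)/10.$$
The same bound holds for $\{M\le b,\ Y>b+2a\}$. Hence $d(v)\le d_Y+3a/\sqrt v+d(v)/10$.

Choose $a$ to be a large absolute constant. Then (3) gives
$$d(v)\le C\frac{\log v}{\sqrt v}+\frac12\sup_{v/2\le s\le v}d(s)\qquad(v\ge a^2).$$
For $V\ge a^2$, the finite number $D=\sup_{0<s\le V}\sqrt s\,d(s)$ thus satisfies $D\le\max\{a,\ C\log V+D/\sqrt2\}$. So $D\le C\log V$. For $v<a^2$ the lemma is trivial. ∎

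The next lemma reduces the composite null to the case of zero means.

**Lemma 8.** Suppose $EX=\mu\le0$ and $E|X|>0$. Using an independent coin, one can construct $X'\ge X$ with $|X'|=|X|$ and $EX'=0$.

*Proof.* Let $X'=|X|$ with probability $-\mu/(E|X|-\mu)$, and $X'=X$ otherwise. ∎

## 3. Proof of Theorem 1

Take $c$ small, so that $T\geq3$ and $\eta\le1/8$. We have $km\le\eta T+k\le2\eta T$, and hence
$$T/2\le(1-4\eta)T\le v\le T.$$
Also $\epsilon_m\le\sqrt{2\eta}$, so $\kappa^2\epsilon_m\le\sqrt2\,c^{1/4}$. For $c$ small enough,
$$\delta(n):=6(4\kappa^2\epsilon_n)^{1/3}\le1\qquad(n\ge m).$$

**A good event.** Let $G_g(y)=P(X_{g,1}^2>y)$. Let $\mathcal E$ be the event that, for all $g\le k$ and $n\le T$, the empirical tail functions of both samples
$$(X_{g,i}^2)_{1\le i\le n}\qquad\text{and}\qquad(X_{g,i}^2)_{m<i\le m+n}$$
are uniformly within $\epsilon_n$ of $G_g$. By the Dvoretzky–Kiefer–Wolfowitz inequality with Massart's constant [14], each requirement fails with probability at most $2e^{-2n\epsilon_n^2}=2T^{-4}$. Thus $P(\mathcal E^c)\le4T^{-2}$.

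**The weights.** Put $I_g(\epsilon)=\int_0^\infty(G_g(y)-\epsilon)_+dy$. Markov's inequality and (M) give
$$s_g^2-I_g(\epsilon)=\int_0^\infty\min(G_g(y),\epsilon)\,dy\le s_g^2\int_0^\infty\min(\kappa y^{-3/2},\epsilon)\,dy=3(\kappa^2\epsilon)^{1/3}s_g^2.$$
On $\mathcal E$, for $m\le n\le T$, it follows that
$$(1-\delta(n)/2)\,s_g^2\le I_g(4\epsilon_n)\le\hat s_g^2(n)\le I_g(2\epsilon_n)\le s_g^2.\tag{4}$$
So on $\mathcal E$, whenever $n_t\ge m$,
$$1\le w_t^2s_{g_t}^2\le1+\delta(n_t)\le2.\tag{5}$$

For the proof only, define $\bar w_t$ as follows. If $n_t<m$, let $\bar w_t=0$. Otherwise let $\bar w_t$ be the projection of $w_t$ onto the interval $[1/s_{g_t},\sqrt{1+\delta(n_t)}/s_{g_t}]$. These weights are predictable, satisfy (5) whenever $n_t\geq m$, and equal $w_t$ on $\mathcal E$.

**The level $v$ is reached on $\mathcal E$.** Consider an arm with $N=N_g(T)\ge2m$. For $m\le n<N$ we have $\epsilon_{N-m}\le2\epsilon_n$. By (4) and the second requirement in $\mathcal E$,
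$$\hat s_g^2(n)\le I_g(2\epsilon_n)\le I_g(\epsilon_{N-m})\le\frac1{N-m}\sum_{i=m+1}^NX_{g,i}^2.$$
This arm therefore contributes $\sum_{n=m}^{N-1}X_{g,n+1}^2/\hat s_g^2(n)\ge N-m$ to $\sum_t w_t^2X_t^2$. So every arm, whatever its count, contributes at least $N_g(T)-2m$. Summing over arms,
$$\sum_{t\le T}w_t^2X_t^2\ge T-2km=v\quad\text{on }\mathcal E.\tag{6}$$

**Conclusion.** Under $\mathcal H_0$, apply Lemma 8 conditionally at each time to obtain $X_t'$, and add the coins to the filtration. The policy still runs on the original data. Then $\xi_t=\bar w_tX_t'$ is a martingale difference sequence. By (M) and (5),
$$E_{t-1}|\xi_t|^3\le\kappa\bar w_t^3s_{g_t}^3\le2\kappa\,E_{t-1}\xi_t^2.$$

On $\mathcal E$ we have $\xi_t^2=w_t^2X_t^2$, so (6) shows that $\tau$ equals the time $\tau(v)$ of Lemma 7. Thus $\hat H\le M_{\tau(v)}/\sqrt v$ on $\mathcal E$, with equality if all means vanish. Both claims follow from Lemma 7 with $\gamma=2\kappa$, together with $v\ge T/2$ and $P(\mathcal E^c)\le4T^{-2}$. ∎

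## 4. Proof of Theorem 2

Statements (4)–(6) did not use the null hypothesis. Let $\bar\tau$ be defined like $\tau$, with $\bar w$ in place of $w$. Put $b_t=\bar w_ts_{g_t}1_{t\le\bar\tau}$, which is predictable, and $\Delta=(\kappa^2\eta)^{1/3}\ge\eta$.

By concavity, on every sample path,
$$\sum_{t:\,n_t\ge m}\delta(n_t)\le C\kappa^{2/3}(\log T)^{1/6}\sum_gN_g(T)^{5/6}\le CT\Delta.\tag{7}$$
Combining (5), (6) and (7),
$$vP(\mathcal E)\le E\sum_{t\le\bar\tau}\bar w_t^2X_t^2=E\sum_{t\le T}b_t^2\le E\bar\tau+CT\Delta.$$
Therefore
$$E(T-\bar\tau)\le CT\Delta.\tag{8}$$
At most $km$ times have $n_t<m$. With (7) and (8), this gives $E\sum_{t\le T}(b_t-1)^2\le CT\Delta$.

**(a)** Put $e_t=\sqrt{T/v}\;b_t\sigma_{g_t}/s_{g_t}-1$. Since $\sqrt{T/v}=1+O(\eta)$ and $0\le1-\sigma_g/s_g\le|z_g|$,
$$L^2:=\frac1TE\sum_{t\le T}e_t^2\le C(\Delta+B^2/T).$$
On $\mathcal E$,
$$\hat H-H_T=\frac1{\sqrt T}\sum_te_t\frac{X_t-\mu_{g_t}}{\sigma_{g_t}}+\frac1{\sqrt T}\sum_te_tz_{g_t}.$$
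The first term is a martingale sum with second moment $L^2$. The second has expected absolute value at most $LB$, by Cauchy–Schwarz. Markov's inequality proves (a).

**(b)** On $\mathcal E$,
$$\hat H=v^{-1/2}\sum_tb_t\frac{X_t-\mu_{g_t}}{s_{g_t}}+v^{-1/2}\sum_tb_t\frac{\mu_{g_t}}{s_{g_t}}.$$
The first term has second moment at most $2T/v\le4$. Since $0\le z_g\le1$, the second is at least $(2T)^{-1/2}\sum_{km<t\le\bar\tau}z_{g_t}$.

By (8), $\bar\tau\ge T/2$ with probability tending to one. For large $T$, each arm is pulled at least $T/(4k)$ times in $(km,T/2]$, and at most $2T/k$ times in total. So the second term is at least $D_T/(8\sqrt2)$ with probability tending to one. ∎

## 5. Lower bounds for pooled testing

### Proof of Theorem 3

**Reduction.** At least half of the arms, say $k'$ of them, receive the same number $n\ge2$ of pulls, and $k'n\ge T/3$. Give the other arms the uniform law on $\{\pm1\}$. Their data then act as external randomization.

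The statistic $H_T$ is an observable term plus $\sqrt{k'n/T}>1/2$ times the oracle statistic of the $k'$ arms. After renaming and enlarging $A$, we may therefore assume $T=kn$ and $2\le n\le A\log k$, provided we prove (a) with $1/3$ in place of $1/6$.

Let $\Gamma_x$ be the law on $\{\pm1\}$ with mean $x$, and put $\theta=n^{-1/2}$. Superscripts $n$ and $k$ on laws denote products. We first show that $\Gamma_\theta^n$ is nearly a signed mixture of samples from mean-zero laws, with small coefficients.

**Step 1: extrapolation.** Put $b=e^{-73}/(48A)$ and $L=\lfloor(\log k)/24\rfloor$. For $0\le j\le L$, let
$$y_j=b(1+j/L),\qquad p_j=\frac{y_j}{1+y_j}\in[b/2,2b],\qquad \ell_j=\prod_{i\ne j}\frac{y_i}{y_i-y_j}.$$
Lagrange interpolation at zero gives
$$\sum_j\ell_jy_j^i=1_{i=0}\qquad(0\le i\le L).\tag{9}$$
Also $\sum_j|\ell_j|\le\sum_j(2L)^L/(j!(L-j)!)\le(4e)^L\le k^{1/10}$. Put $c_j=\ell_j(1+y_j)^n$. Then
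$$K:=\sum_j|c_j|\le k^{1/10+2bA}\le k^{1/4}.$$

**Step 2: the null laws.** Put $\Lambda=k^4$. Let $J_j=(1-p_j)\Gamma_\theta+p_jU_j$, where $U_j$ is the law on $\{\pm\Lambda\}$ with mean $-\theta/y_j$. Then $J_j$ has mean zero, support in $[-\Lambda,\Lambda]$, and variance at least $b\Lambda^2/2$. By Hoeffding's lemma, $J_j$, $\Gamma_0$ and $\Gamma_\theta$ all satisfy the sub-Gaussian condition with $\nu^2=2/b$.

Define $\tilde J_j$ like $J_j$, with $U_j$ replaced by the uniform law on $\{\pm\Lambda\}$. Then $\|J_j^n-\tilde J_j^n\|_1\le n/\Lambda$. If $x\in\{\pm1,\pm\Lambda\}^n$ has exactly $i$ entries of modulus $\Lambda$, then
$$\tilde J_j^n(x)=y_j^i(1+y_j)^{-n}\,2^{-i}\prod_{l:\,|x_l|=1}\Gamma_\theta(x_l).$$
By (9), $\sum_jc_j\tilde J_j^n(x)=\Gamma_\theta^n(x)$ whenever $i\le L$. Under each $\tilde J_j^n$, the probability that $i>L$ is at most
$$\Big(\frac{enp_j}{L+1}\Big)^{L+1}\le(48ebA)^{L+1}=e^{-72(L+1)}\le k^{-3}.$$
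For large $k$, therefore,
$$\Big\|\sum_jc_jJ_j^n-\Gamma_\theta^n\Big\|_1\le K(k^{-3}+nk^{-4})\le k^{-2}.\tag{10}$$
In particular, $|\sum_jc_j-1|\le k^{-2}$.

**Step 3: three priors.** Let $\omega\in\{k^{-1/2},k^{-1/3}\}$, so that $\omega K\to0$. Draw the laws of the arms independently from one of the following priors.

- $\Pi_\pm$ chooses $J_j$ with probability $\omega\max(\pm c_j,0)$, and $\Gamma_0$ otherwise.
- $\tilde\Pi$ is obtained from $\Pi_-$ by moving mass $\omega$ from $\Gamma_0$ to $\Gamma_\theta$.

The priors $\Pi_\pm$ produce configurations in $\mathcal N$. Let $P_\pm$ and $\tilde P$ be the marginal laws of one arm's sample. By construction and (10),
$$\tilde P=P_-+\omega(\Gamma_\theta^n-\Gamma_0^n),\qquad\|P_+-\tilde P\|_1\le2\omega k^{-2}.\tag{11}$$
Hence $\|P_+^k-\tilde P^k\|_1\to0$.

**Proof of (b).** Take $\omega=k^{-1/3}$. The test rejects with probability at most $\alpha+o(1)$ under $P_+^k$, and hence also under $\tilde P^k$.

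With $\tilde\Pi$-probability tending to one, at least $k^{2/3}/2$ arms have law $\Gamma_\theta$. These arms have $z_g=(n-1)^{-1/2}\le1$, and all others have $z_g=0$. So $D_T\ge k^{1/6}/2$. By averaging, some such configuration has rejection probability at most $\alpha+o(1)$.

**Proof of (a).** Take $\omega=k^{-1/2}$. Since $P_-\ge\frac12\Gamma_0^n$,
$$\chi^2(\tilde P\,\|\,P_-)\le2\omega^2\big((1+\theta^2)^n-1\big)\le4/k.$$
By Cauchy–Schwarz and (11), every event $\mathcal A$, possibly randomized, satisfies
$$P_+^k(\mathcal A)\le e^2\sqrt{P_-^k(\mathcal A)}+o(1).\tag{12}$$

Let $f(x)=n^{-1/2}\sum_lx_l$ if $x\in\{\pm1\}^n$, and $f(x)=0$ otherwise. Write $f_g$ for its value on the sample from arm $g$, and put $W=k^{-1/2}\sum_gf_g$. The function $f$ is bounded by $\sqrt n$, and has mean $1$ under $\Gamma_\theta^n$ and $0$ under $\Gamma_0^n$. By (11), the means $a_\pm$ of $W$ under $P_\pm^k$ satisfy $a_+-a_-\to1$.

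Now $H_T=k^{-1/2}\sum_gO_g$, where $O_g=\sum_lX_{g,l}/(\sigma_g\sqrt n)$. Under $\Pi_\pm$, given the arm's law, $O_g$ has mean zero and variance one. If that law is $\Gamma_0$, then $f_g=O_g$. If it is $J_j$, then $Ef_g^2\le2$. Hence $E(f_g-O_g)^2\le6\omega K\to0$. By independence across arms,
$$W-H_T=a_\pm+o_P(1)\quad\text{under }\Pi_\pm.$$

Let $p=\sup_{\mathcal N}P(|\tilde H-H_T|>1/3)$ and $\mathcal A=\{W-\tilde H>(a_++a_-)/2\}$. Then $P_-^k(\mathcal A)\le p+o(1)$ and $P_+^k(\mathcal A)\ge1-p-o(1)$. By (12), $1-p\le e^2\sqrt p+o(1)$, which forces $\liminf p\ge1/100$. ∎

### Proof of Proposition 4

Each arm has $k$ observations. Let $\bar X_g$ be their mean, and let $1+Y_g$ be their mean square. For large $k$ no arm is dropped, and each statistic equals $\sum_g\bar X_g/(\hat\sigma_g+p)$. Here $p=0$ for thresholding and $p=\sqrt{3\log k/k}$ for padding.

Hoeffding's inequality gives $\max_g(|\bar X_g|+|Y_g|)=O_P(\sqrt{\log k/k})$. Since $\hat\sigma_g^2=1+Y_g-\bar X_g^2$, a Taylor expansion yields
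$$\sum_g\frac{\bar X_g}{\hat\sigma_g+p}=(1-p)\sum_g\bar X_g-\frac12\sum_g\bar X_gY_g+O_P\big(k^{-1/2}\log^{3/2}k\big).$$
The first term tends in law to $N(0,1)$. The sum $\sum_g\bar X_gY_g$ has mean $m_3$ and variance $O(1/k)$. ∎

## 6. The max tests

We use two fixed-sample results for mean-zero, variance-one $Y_i$.

- Jing, Shao and Wang [15]: if $E|Y_1|^3\le\kappa$ and $0\le x\le n^{1/6}\kappa^{-1/3}$, then
$$|P(S_n>xV_n)/\bar\Phi(x)-1|\le C\kappa(1+x)^3/\sqrt n.$$
- Wang [16]: for a fixed law with $EY_1^4<\infty$ and $0\le x=O(n^{1/6})$,
$$P(R_n\ge x)/\bar\Phi(x)=(1+o(1))\exp\{-x^3EY_1^3/(3\sqrt n)\}.$$

### Proof of Theorem 5

Lemma 8 can only increase $S_q$ and leaves $V_q$ unchanged, so it can only increase $\hat Z_q$. After rescaling, we may assume $EY_1=0$, $EY_1^2=1$ and $E|Y_1|^3\le\kappa$. Fix $\varepsilon\in(0,1/10]$. In this proof, constants may depend on $\kappa$ and $\varepsilon$.

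**Step 1: boundaries for $R_q$.** Let $\beta_q\ge r$ denote either boundary. Then $\hat Z_q>\beta_q$ is equivalent to
$$R_q>b_q:=\beta_q/\sqrt{1+\beta_q^2/q}.$$
Put $b=r/\sqrt{1+r^2/n}$. In both cases $b_q\ge b$. Also $\bar\Phi(b)\sim\bar\Phi(r)$, because $(r-b)(1+r)\to0$.

For the linear boundary, $b_q=b\sqrt{q/n}$.

For the logarithmic boundary, $\beta_q^2\le r^2+\log(q/n)+2$ and $0\le\beta_q-b_q\le\beta_q^3/q$. Moreover $0<h'(x)\le2x+2$ for $x\ge0$. So, uniformly in $q\ge n$,
$$(1+b_q)^3/\sqrt q\to0,\qquad h(b_q)=h(r)+\log(q/n)-o(1).\tag{13}$$

Call a crossing $R_q>b_q$ *regular* if $|V_q^2/q-1|\le\varepsilon$ and $V_n^2\ge(1-\varepsilon)n$.

**Step 2: other crossings have probability $o(\bar\Phi(r))$.** For a large constant $K$, we have $E\min(Y_1^2,K)\ge1-\kappa/\sqrt K\ge1-\varepsilon/2$. Hoeffding's inequality and a union bound give
$$P(\exists q\ge n:V_q^2<(1-\varepsilon)q)\le Ce^{-cn}=o(\bar\Phi(r)).$$

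The upper tail of $V_q$ may be heavy, so we treat it jointly with the crossing. Put
$$D_q(\lambda)=e^{\lambda S_q-\lambda^2V_q^2/2},\qquad\psi(\lambda)=ED_1(\lambda).$$
Since $|e^{y-y^2/2}-1-y|\le C|y|^3$, there is a constant $C_0>0$ with
$$|\psi(\lambda)-1|\le C_0\lambda^3\qquad(\lambda\ge0).\tag{14}$$

Fix $N\ge n$. Let $\varrho$ be the first $q\in[N,2N)$ with $R_q\ge b$ and $V_q^2>(1+\varepsilon)q$. Let $\mathcal A_N$ be the event that such a $q$ exists, and put $\lambda_N=(b+1)/\sqrt N$.

On $\mathcal A_N$, the interval $[b/V_\varrho,(b+1)/V_\varrho]$ lies in $[0,\lambda_N]$, and $D_\varrho(\lambda)\ge e^{(b^2-1)/2}$ on this interval. Hence
$$e^{(b^2-1)/2}P(\mathcal A_N)\le\int_0^{\lambda_N}E[1_{\mathcal A_N}V_\varrho D_\varrho(\lambda)]\,d\lambda=\int_0^{\lambda_N}E_\lambda[1_{\mathcal A_N}V_\varrho\,\psi(\lambda)^\varrho]\,d\lambda.\tag{15}$$
Here, under $E_\lambda$, the $Y_i$ are i.i.d. with density $e^{\lambda y-\lambda^2y^2/2}/\psi(\lambda)$ relative to their original law.

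For large $n$, the following hold uniformly in $N\ge n$ and $\lambda\le\lambda_N$:

- $\psi(\lambda)^q\le2$ for $q\le2N$, by (14) and $N\lambda_N^3\to0$;
- the density is at most $2$, so $E_\lambda|Y_1|^3\le2\kappa$;
- $e_\lambda:=E_\lambda Y_1^2\le(1+C\lambda)/\psi(\lambda)\le1+\varepsilon/2$.

For $x\ge1+\varepsilon$ we have $\sqrt x\le C(x-e_\lambda)^{3/2}$. Apply this with $x=V_\varrho^2/\varrho$. Then use Doob's inequality and the von Bahr–Esseen inequality, which states that $E|\sum\zeta_i|^{3/2}\le2\sum E|\zeta_i|^{3/2}$ for independent centered $\zeta_i$. This gives
$$E_\lambda[1_{\mathcal A_N}V_\varrho]\le C\sqrt N\,N^{-3/2}E_\lambda\max_{q\le2N}|V_q^2-qe_\lambda|^{3/2}\le C.$$
By (15), $P(\mathcal A_N)\le C(1+b)N^{-1/2}e^{-b^2/2}$. Summing over $N=n,2n,4n,\dots$ gives at most $C(1+b)^2n^{-1/2}\bar\Phi(b)=o(\bar\Phi(r))$.

**Step 3: the law at time $n$.** Uniformly in $x\le r$, we have $P(R_n>x)\le(1+o(1))\bar\Phi(x)$. For $x\ge0$ this follows from [15]. For $x<0$ it follows from Lyapunov's central limit theorem and $V_n^2/n\to1$ in probability. Integrating against $df$ gives
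$$Ef(R_n)\le(1+o(1))Ef(Z),\tag{16}$$
uniformly over continuous nondecreasing $f\ge0$ that are constant on $[r,\infty)$.

**Step 4: the linear boundary.** Suppose there is a regular crossing at $q$, and put $U_q=(V_q^2-V_n^2)+(q-n)$. The function $(x,y)\mapsto\sqrt{xy}$ is concave, and both of its partial derivatives at $(V_q^2,q)$ are at least $(1-\varepsilon)/2$. Hence $V_q\sqrt q-V_n\sqrt n\ge(1-\varepsilon)U_q/2$. The crossing therefore implies
$$S_q-S_n>V_n(b-R_n)+\frac{(1-\varepsilon)b}{2\sqrt n}U_q.$$
With $\lambda=2(1-\varepsilon)^2b/\sqrt n$ and $a=1/(4(1-\varepsilon))$, this reads
$$\exp\{\lambda(S_q-S_n)-a\lambda^2U_q\}>\exp\{\lambda V_n(b-R_n)\}.\tag{17}$$

Since $2a-\frac12\ge\varepsilon/2$ and $\lambda\to0$, for large $n$ we have
$$Ee^{\lambda Y_1-a\lambda^2Y_1^2}\le1+(\tfrac12-a)\lambda^2+C\lambda^3\le e^{a\lambda^2}.$$
So the left side of (17) is a nonnegative supermartingale in $q\ge n$, starting at $1$.

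Put $\beta=2(1-\varepsilon)^3\in(1,2)$. Regularity gives $\lambda V_n\ge\beta b$. By Ville's inequality, the conditional probability of a regular crossing, given $Y_1,\dots,Y_n$, is at most $f(R_n)$, where $f(x)=\min\{1,e^{-\beta b(b-x)}\}$. Finally,
$$Ef(Z)=\bar\Phi(b)+\varphi(b)\int_0^\infty e^{-(\beta-1)by-y^2/2}dy\le\Big(1+\frac1{\beta-1}\Big)\bar\Phi(b),$$
by the substitution $y'=(\beta-1)y$. Apply (16) and Step 2, then let $\varepsilon\downarrow0$. This proves the first bound.

**Step 5: the logarithmic boundary.** By (14),
$$L_q=\int_0^\infty D_q(\lambda)e^{-C_0q\lambda^3}d\lambda$$
is a nonnegative supermartingale. We use the identity
$$\int_0^\infty e^{xy-y^2/2}dy=\sqrt{2\pi}\,e^{h(x)/2},$$
which also shows that $h$ is increasing on $\mathbb R$. On $\{V_n^2\ge(1-\varepsilon)n\}$ it gives
$$L_n\le\frac{\sqrt{2\pi}\,e^{h(R_n)/2}}{\sqrt{(1-\varepsilon)n}}.$$

At a regular crossing, substitute $y=\lambda V_q$ and use Jensen's inequality and (13):
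$$L_q\ge\frac1{V_q}\int_0^\infty e^{b_qy-y^2/2-Cy^3/\sqrt q}dy\ge\frac{\sqrt{2\pi}}{V_q}e^{h(b_q)/2-C(1+b_q)^3/\sqrt q}\ge(1-o(1))\frac{\sqrt{2\pi}\,e^{h(r)/2}}{\sqrt{(1+\varepsilon)n}}.$$
By Ville's inequality, the conditional probability of a regular crossing is at most
$$(1+o(1))\sqrt{\frac{1+\varepsilon}{1-\varepsilon}}\,f(R_n),\qquad f(x)=\min\{1,e^{(h(x)-h(r))/2}\}.$$
For this $f$,
$$Ef(Z)=\bar\Phi(r)+\frac{\varphi(r)}{\Phi(r)}\int_{-\infty}^r\Phi(x)\,dx=\Psi(r).$$
Apply (16) and Step 2, noting that $\Psi(r)\ge\bar\Phi(r)$, and let $\varepsilon\downarrow0$. ∎

### Proof of Corollary 6

Replacing $q_0$ by $n=\lceil q_0\rceil$ only lowers the boundaries. Both critical values are $O(\sqrt{\log(2k)})=o(n^{1/6})$. Apply Theorem 5 to each arm's i.i.d. sequence and take a union bound. This proves validity.

For sharpness, take $\zeta=1$, $T=kn$ and the round-robin policy, with $(\log k)^{3/2}/\sqrt n\to a\in(0,\infty)$. Give all arms one bounded continuous law with mean $0$, variance $1$ and third moment $m_3$. The critical value satisfies $r\sim\sqrt{2\log k}$. With $b=r/\sqrt{1+r^2/n}$, we still have $\bar\Phi(b)\sim\bar\Phi(r)$, because $r^4/n\to0$. By [16],
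$$kP(\hat Z_n>r)=kP(R_n>b)\longrightarrow\ell:=\frac\alpha2\exp\{-2^{3/2}a\,m_3/3\}.$$
The arms are independent, so the probability of rejecting by time $T$ tends to $1-e^{-\ell}$. This exceeds $\alpha$ when $m_3$ is sufficiently negative. ∎

## References

1. G. Imbens, L. Masoero, A. Rakhlin, T. S. Richardson, S. Vijaykumar. Demonstration experiments. arXiv:2603.06941 (2026).
2. R. J. Sandoval, I. Waudby-Smith, M. I. Jordan. Multi-armed sequential hypothesis testing by betting. arXiv:2603.17925 (2026).
3. A. Ramdas, D. Martinez-Taboada. Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058 (2026).
4. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu. Sharp Cramér-type moderate deviation bounds for the self-normalized maximum of partial sums. arXiv:2610.21975 (2026).
5. A. Luedtke, M. van der Laan. Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy. *Ann. Statist.* 44 (2016).
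6. V. Hadad, D. Hirshberg, R. Zhan, S. Wager, S. Athey. Confidence intervals for policy evaluation in adaptive experiments. *PNAS* 118 (2021).
7. T. W. Anderson. Confidence limits for the expected value of an arbitrary bounded random variable with a continuous distribution function. *Bull. Int. Statist. Inst.* 43 (1969).
8. E. Bolthausen. Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10 (1982).
9. X. Fan. Exact rates of convergence in some martingale central limit theorems. *J. Math. Anal. Appl.* 469 (2019).
10. Y. Wu, P. Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. *Ann. Statist.* 47 (2019).
11. H. Robbins, D. Siegmund. Boundary crossing probabilities for the Wiener process and sample sums. *Ann. Math. Statist.* 41 (1970).
12. V. de la Peña, M. Klass, T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* 32 (2004).
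13. X. Fan, I. Grama, Q. Liu. Exponential inequalities for martingales with applications. *Electron. J. Probab.* 20 (2015).
14. P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18 (1990).
15. B.-Y. Jing, Q.-M. Shao, Q. Wang. Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* 31 (2003).
16. Q. Wang. Limit theorems for self-normalized large deviation. *Electron. J. Probab.* 10 (2005).
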